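\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nW}{\widehat{\nabla W}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tz}{\widetilde z}

\begin{document}

\title{Existence and non-uniqueness of measure solutions for the kinetic
Cucker--Smale equation with weakly singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy problem for the kinetic Cucker--Smale equation with communication
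weight $|x|^{-\alpha}$ and measure initial data is studied in several space
dimensions. Mucha and Peszek (Arch. Ration. Mech. Anal. (2018)) constructed
global solutions for $\alpha<1/2$, and proved their uniqueness for data made of
finitely many atoms. We show that global solutions, in the symmetrized weak
sense, exist for all data with finite second moment if and only if $\alpha<1$.
They are obtained as mean-field limits of the particle system. The proof applies
the one-sided estimate for pointy potentials, which also appears in the theory of
the aggregation equation, in the velocity variable. We then show that uniqueness
fails for every $\alpha\in(0,1)$ in every dimension $d\geq2$, even among
compactly supported solutions with integrable force. In particular, the
mean-field limit may depend on the approximation of the initial measure.
\end{abstract}

\section{Introduction}

We consider the kinetic Cucker--Smale equation
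\begin{equation}\label{CS}
\partial_t f+v\cdot\nabla_x f+\dv_v\big(F[f]f\big)=0,\qquad
F[f](t,x,v)=\int\psi(|x-y|)(w-v)\,f(t,dy,dw),
\end{equation}
for $t>0$ and $(x,v)\in\RR^{2d}$, with $f(0)=f^{ini}$ a probability measure.
The weight $\psi(s)$ is the rate at which two individuals at distance $s$
align their velocities.

This equation is the mean-field description of the flocking model of Cucker and
Smale \cite{CuckerSmale,HaTadmor}. For bounded Lipschitz weights it is well posed
for compactly supported measures, and it is the limit of the particle system
\cite{HaLiu,CCR}. The singular weights $\psi(s)=s^{-\alpha}$ model a dominant
influence of the nearest neighbours; see the survey \cite{MMPZ}, and \cite{JKLS}
for recent work on general interaction networks. There are two regimes. When
$\alpha\geq1$ particles do not collide \cite{CCMP}, and when $\alpha\geq d$
measure solutions are forced to be monokinetic \cite{FP}. In the
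\emph{weakly singular} regime $0<\alpha<1$, particles may cross each other or
stick together in finite time \cite{Peszek1}, which makes measures the natural
setting for a global theory.

For densities in suitable Lebesgue spaces, well-posedness holds locally in time
\cite{CCH}. The reference result for measures is due to Mucha and Peszek
\cite{MP}, building on the analysis of the particle system in \cite{Peszek2}.
For $\alpha<1/2$, they obtain a global solution from every compactly supported
measure, and they prove that it is unique if the datum has finitely many atoms.
In dimension one the whole range $\alpha<1$ is understood, uniqueness included,
because the system can be integrated once in time into an aggregation equation
\cite{ChoiZhang,PP}. In higher dimension this reduction is available for
matrix-valued weights which are Hessians \cite{PP}, but not for \eqref{CS}.
To our knowledge, two questions have thus remained open for $d\geq2$: the
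existence of measure solutions for $1/2\leq\alpha<1$, and their uniqueness for
any $\alpha\in(0,1)$. We answer the first one positively and the second one
negatively.

For the existence theory we make the following assumptions:
\begin{itemize}
\item[{\bf (A0)}] $\psi:(0,\infty)\to(0,\infty)$ is nonincreasing.
\item[{\bf (A1)}] $s\mapsto s\psi(s)$ is nondecreasing.
\item[{\bf (A2)}] $\Psi(s):=\int_0^s\psi(r)\,dr$ is finite.
\end{itemize}
They hold for $s^{-\alpha}$ with $0\leq\alpha<1$, and they also allow weights
equal to $s^{-1}|\log s|^{-2}$ near the origin. From {\bf (A0)}--{\bf (A1)} we have
\begin{equation}\label{psilip}
0\leq\psi(s)-\psi(s')\leq\frac{\psi(s)}{s}(s'-s)\quad(0<s\leq s'),\qquad
\psi(cs)\leq\frac{\psi(s)}{c}\quad(0<c\leq1).
\end{equation}

Our existence proof shares some tools with the work of Carrillo, James, Lagouti\`ere and Vauchelet
\cite{CJLV} on the aggregation equation with a pointy potential such as
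$W(x)=|x|$. Once $\nabla W$ is given the value $0$ at the origin, it is odd and
monotone everywhere, so that the field generated by an arbitrary measure satisfies
a one-sided estimate. Solutions are then obtained from sums of Dirac masses, the
nonlinear term being passed to the limit in symmetrized form. Approximation by
Dirac masses is also the method of \cite{MP}, and of \cite{Hauray} for the
one-dimensional Vlasov--Poisson system.

The force in \eqref{CS} does not derive from a potential. We use $W$ instead as a
multiplier, and we do so twice. In the velocity variable, the one-sided estimate
shows that $\iint|v-w|\,df\,df$ decreases. We observe that the defect in this
estimate, summed over the vertices of a triangle, is exactly the perimeter of the
triangle. This yields a bound on a \emph{three-particle} quantity. In the space
variable, $W$ generates a virial identity whose error term is controlled by the
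same quantity. Together they give
\[
\int_0^\infty\!\!\iint_{|x-y|<\eps}|v-w|^2\,df\,df\,dt\leq C\eps
\]
uniformly in the number of particles, so that the dissipation cannot concentrate
on the diagonal. Interaction functionals of these two kinds go back to Glimm
\cite{Glimm} and Bony \cite{Bony}; the second one is also the analogue of the
interaction Morawetz functional of \cite{CKSTT}.

The failure of uniqueness has a different origin. If two particles miss each
other by a distance $\xi$, the momentum that they exchange differs by an amount of
order $\xi^{1-\alpha}$ from that of a head-on crossing. In dimension $d\geq2$ this
change can be converted into the miss distance of a later crossing. We arrange
infinitely many crossings accumulating at $t=0$, along which an arbitrarily small
perturbation is amplified to a fixed size.

The paper is organized as follows. Section~\ref{sec:def} defines the solutions and
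states the results. In Section~\ref{sec:exist} we prove the two interaction
estimates and deduce the existence theorem. Section~\ref{sec:nonuniq} contains the
construction of two solutions with the same datum. Two elementary lemmas are
proved in the Appendix.

\section{Weak measure solutions for the Cucker--Smale equation}\label{sec:def}

We write $\calP_2(\RR^{2d})$ for the probability measures with finite second
moment, with the Wasserstein distance $d_W$. Narrow convergence means convergence
against bounded continuous functions. In double integrals, $df\,df$ stands for
$f(t,dx,dv)f(t,dy,dw)$. We set $\psi(0):=\psi(0^+)\in(0,\infty]$, with the
convention $\infty\cdot0=0$, and
\[
K(x,v):=\psi(|x|)\,v,\qquad \calG(f):=\iint|v-w|\,df\,df.
\]

\subsection{The particle system}

Given masses $m_1,\dots,m_N>0$, the particle system is
\begin{equation}\label{ODE}
x_i'=v_i,\qquad v_i'=-\sum_{j}m_jK(x_i-x_j,v_i-v_j).
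\end{equation}
By a solution we mean a family of $C^1$ curves $x_i$ such that each $v_i$ is
locally absolutely continuous, each $K(x_i-x_j,v_i-v_j)$ is locally integrable,
and \eqref{ODE} holds a.e. The times at which $x_i=x_j$ and $v_i\neq v_j$ are
isolated zeros of $x_i-x_j$. They form a countable set, which we always disregard.

\begin{proposition}\label{prop:ODE}
Under {\bf (A0)--(A2)}, system \eqref{ODE} has a unique solution on $[0,\infty)$
for every initial configuration.
\end{proposition}

For $\psi(s)=s^{-\alpha}$ with $\alpha<1/2$, this is due to Peszek \cite{Peszek2};
piecewise weak solutions for $\alpha<1$ were constructed in \cite{Peszek1}. The
integrability of the interactions at fixed $N$ is a general property of symmetric
consensus systems \cite{HT}. When $\sum_im_i=1$, we call
$f(t)=\sum_im_i\delta_{(x_i(t),v_i(t))}$ a \emph{particle solution}.

\subsection{Existence of measure solutions}

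\begin{definition}\label{def:sol}
A weak measure solution of \eqref{CS} is a narrowly continuous curve
$f:[0,\infty)\to\calP_2(\RR^{2d})$, with locally bounded second moment, such that
for all $T>0$
\begin{equation}\label{finite}
\int_0^T\!\!\iint\psi(|x-y|)\,|v-w|\,\big(|v-w|+\min\{|x-y|,1\}\big)\,df\,df\,dt<\infty,
\end{equation}
and, for all $\phi\in C_c^2(\RR^{2d})$,
\begin{multline}\label{weak}
\int\phi\,df(T)-\int\phi\,df(0)=\int_0^T\!\!\int v\cdot\nabla_x\phi\,df\,dt\\
-\frac12\int_0^T\!\!\iint K(x-y,v-w)\cdot
\big(\nabla_v\phi(x,v)-\nabla_v\phi(y,w)\big)\,df\,df\,dt.
\end{multline}
\end{definition}

Under {\bf (A0)}--{\bf (A1)} we have $\psi(s)\min\{s,1\}\leq\psi(1)$, so that
\eqref{finite} only says that the dissipation of kinetic energy is finite. The
symmetrized form \eqref{weak} is the usual one for singular alignment, see
e.g.\ \cite{FP}; compare also \cite[Lemma 3.1]{CJLV}. It amounts to defining
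$\dv_v(F[f]f)$ as the limit of the same expression with truncated weights. If
$K(x-y,v-w)$ is integrable for $df\,df\,dt$, as is required in \cite{MP}, then
\eqref{weak} is the ordinary distributional formulation of \eqref{CS}. By the chain
rule, particle solutions are weak measure solutions.

\begin{theorem}\label{th:exist}
Let $d\geq1$, let $\psi$ satisfy {\bf (A0)--(A2)} and let
$f^{ini}\in\calP_2(\RR^{2d})$. Then \eqref{CS} has a global weak measure solution
with $f(0)=f^{ini}$.

More precisely, any sequence of particle solutions $f^n$ with
$d_W(f^n(0),f^{ini})\to0$ has a subsequence which converges narrowly, locally
uniformly in time, to such a solution $f$. For all $\eps>0$ it satisfies
\begin{align}
\int_0^\infty\!\!\iint_{|x-y|<\eps}|v-w|^2\,df\,df\,dt
&\leq17\,\calG(f^{ini})\,\eps,\label{main1}\\
\int_0^\infty\!\!\iint_{|x-y|<\eps}\psi(|x-y|)|v-w|^2\,df\,df\,dt
&\leq17\,\calG(f^{ini})\,\Psi(\eps).\label{main2}
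\end{align}
\end{theorem}

Assumption {\bf (A2)} cannot be removed.

\begin{proposition}\label{prop:sharp}
Let $\psi$ satisfy {\bf (A0)} and $\int_0^1\psi=\infty$. If
$\nu\in\calP_2(\RR^d)$ is not a Dirac mass, there is no weak measure solution with
$f(0)=\delta_0(dx)\otimes\nu(dv)$.
\end{proposition}

Thus, for $\psi(s)=s^{-\alpha}$ with $\alpha>0$, solutions exist for all data in
$\calP_2(\RR^{2d})$ exactly when $\alpha<1$.

\subsection{Failure of uniqueness}

\begin{theorem}\label{th:nonuniq}
Let $d\geq2$ and $\psi(s)=s^{-\alpha}$ with $0<\alpha<1$. There exist $T>0$, a
compactly supported probability measure $f^{ini}$, and two weak measure solutions
$f$, $\widetilde f$ with datum $f^{ini}$, such that:
\begin{itemize}
\item[(i)] $f(t)\neq\widetilde f(t)$ along a sequence of times tending to $0$.
\item[(ii)] On $[0,T]$, each of them is a countable sum of Dirac masses moving along
characteristics in a fixed compact set, and $K(x-y,v-w)$ belongs to $L^p$ of the
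corresponding measure $df\,df\,dt$ for all $1\leq p<1/\alpha$.
\item[(iii)] On $[0,T]$, each of them is the limit of a sequence of particle
solutions with equal masses, whose data converge to $f^{ini}$ for $d_W$.
\end{itemize}
\end{theorem}

By (ii), the result does not depend on the use of the symmetrized formulation, and
the uniqueness theorem of \cite{MP} does not extend from finitely many to countably
many atoms. By (iii), the extraction of a subsequence in Theorem~\ref{th:exist} is
unavoidable.

\begin{remark}
For $\alpha\geq1/2$, we do not prove that $K(x-y,v-w)$ is integrable for the general
solutions of Theorem~\ref{th:exist}; the equation holds in the sense of
\eqref{weak}. The datum in Theorem~\ref{th:nonuniq} is purely atomic, and global
uniqueness for bounded initial densities is not decided here.
\end{remark}

\section{Existence}\label{sec:exist}

\subsection{Pointy potential and one-sided estimate}

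Let $W(v)=|v|$. Following \cite{CJLV}, we set $\nW(v)=v/|v|$ for $v\neq0$ and
$\nW(0)=0$. For $u,v,w\in\RR^d$ we define
\[
\Theta(v,w;u):=\big(\nW(v-u)-\nW(w-u)\big)\cdot(v-w).
\]
The inequality $\Theta\geq0$, integrated in $u$ against a measure, is the one-sided
Lipschitz estimate of \cite[Lemma 3.3]{CJLV} for this potential. We need to know by
how much it fails to be an equality.

\begin{lemma}\label{lem:triangle}
For all $u,v,w\in\RR^d$, we have $\Theta(v,w;u)\geq0$ and
\[
\Theta(v,w;u)+\Theta(w,u;v)+\Theta(u,v;w)=|v-w|+|w-u|+|u-v|.
\]
\end{lemma}

\begin{proof}
The vector $\nW(v)$ is a subgradient of the convex function $W$ at every $v$, which
gives the sign. Since $\nW$ is odd, the terms of the sum which involve the pair
$(u,v)$ in $\nW$ add up to
\[
\nW(v-u)\cdot(v-w)-\nW(u-v)\cdot(w-u)=\nW(v-u)\cdot(v-u)=|v-u|.
\]
The two other pairs are treated by cyclic permutation.
\end{proof}

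In the next two lemmas we assume {\bf (A0)}--{\bf (A1)} and consider a solution of
\eqref{ODE} on an interval $[0,T)$, $T\leq\infty$. We write
\[
\calG(t)=\sum_{i,k}m_im_k|v_i-v_k|,\qquad
D_{ijk}=\max\{|x_i-x_j|,|x_j-x_k|,|x_k-x_i|\}.
\]
Both proofs use the following consequence of the oddness of $K$. If the vectors
$b_{ik}$ satisfy $b_{ki}=-b_{ik}$, then
\begin{equation}\label{sym}
\sum_{i,k}m_im_k\,b_{ik}\cdot(v_i'-v_k')
=-\sum_{i,j,k}m_im_jm_k\,\psi(|x_i-x_j|)\,(b_{ik}-b_{jk})\cdot(v_i-v_j).
\end{equation}
Indeed, the left hand side equals $2\sum_{i,k}m_im_kb_{ik}\cdot v_i'$; we insert
\eqref{ODE} and symmetrize in $(i,j)$.

\begin{lemma}\label{lem:three}
The function $\calG$ is nonincreasing, and
\begin{equation}\label{three}
\int_0^T\sum_{i,j,k}m_im_jm_k\,\psi(D_{ijk})\,|v_i-v_j|\,dt\leq\calG(0).
\end{equation}
\end{lemma}

\begin{proof}
The function $|v_i-v_k|$ is locally absolutely continuous, and its derivative
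vanishes a.e.\ on its zero set. Its derivative is therefore
$\nW(v_i-v_k)\cdot(v_i'-v_k')$ a.e. We apply \eqref{sym} with $b_{ik}=\nW(v_i-v_k)$,
and then use $\Theta\geq0$ and {\bf (A0)}:
\[
-\calG'=\sum_{i,j,k}m_im_jm_k\,\psi(|x_i-x_j|)\,\Theta(v_i,v_j;v_k)
\geq\sum_{i,j,k}m_im_jm_k\,\psi(D_{ijk})\,\Theta(v_i,v_j;v_k).
\]
The coefficient $m_im_jm_k\psi(D_{ijk})$ is symmetric in the three indices.
Averaging over cyclic permutations and using Lemma~\ref{lem:triangle}, we may
replace $\Theta(v_i,v_j;v_k)$ in the last sum by one third of the perimeter, and
hence by $|v_i-v_j|$. It remains to integrate in time.
\end{proof}

We now use the same potential in the space variable.

\begin{lemma}\label{lem:virial}
For all $\eps>0$,
\[
\int_0^T\sum_{i,k}m_im_k\,|v_i-v_k|^2\,\mathbf 1_{\{|x_i-x_k|<\eps\}}\,dt
\leq17\,\calG(0)\,\eps.
\]
\end{lemma}

\begin{proof}
Let $W_\eps(x)=(|x|^2+\eps^2)^{1/2}$ and
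\[
\calM(t)=\sum_{i,k}m_im_k\,\nabla W_\eps(x_i-x_k)\cdot(v_i-v_k).
\]
Since $|\nabla W_\eps|\leq1$, we have $|\calM(t)|\leq\calG(t)\leq\calG(0)$.
By \eqref{sym},
\begin{align*}
\calM'={}&\sum_{i,k}m_im_k\,(v_i-v_k)\cdot D^2W_\eps(x_i-x_k)(v_i-v_k)\\
&-\sum_{i,j,k}m_im_jm_k\,\psi(|x_i-x_j|)
\big(\nabla W_\eps(x_i-x_k)-\nabla W_\eps(x_j-x_k)\big)\cdot(v_i-v_j).
\end{align*}
In the second sum only the terms with $x_i\neq x_j$ contribute. The triangle
inequality gives $\max\{|x_i-x_k|,|x_j-x_k|\}\geq D_{ijk}/2$. Therefore, by
Lemma~\ref{lem:A1} and {\bf (A1)},
\[
\psi(|x_i-x_j|)\,\big|\nabla W_\eps(x_i-x_k)-\nabla W_\eps(x_j-x_k)\big|
\leq4\,\frac{|x_i-x_j|\,\psi(|x_i-x_j|)}{D_{ijk}}\leq4\,\psi(D_{ijk}).
\]
By \eqref{three}, the second sum has norm at most $4\calG(0)$ in $L^1(0,T)$. The time
integral of the first sum is thus at most $6\calG(0)$. We conclude with the lower
bound on $D^2W_\eps$ in Lemma~\ref{lem:A1}, since $6\cdot2^{3/2}<17$.
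\end{proof}

\subsection{Construction of the solutions}

{\bf Finite sums of Dirac masses.}
We prove Proposition~\ref{prop:ODE}. In this step the constants may depend on the
masses and on the initial configuration. Write $i\sim j$ if
$(x_i,v_i)(0)=(x_j,v_j)(0)$. There are $c,\eta,\tau\in(0,1)$ with the following
property: as long as $t\leq\tau$ and all velocities have stayed within $\eta$ of
their initial values, $|x_i(t)-x_j(t)|\geq ct$ whenever $i\not\sim j$. Moreover, by
\eqref{psilip},
\begin{equation}\label{Klip}
|K(x,v)-K(y,w)|\leq C\psi(t)\Big(|v-w|+\frac{|x-y|}{t}\Big)
\end{equation}
for $|x|,|y|\geq ct$ and $v,w$ in a bounded set.

Consider any solution and let $E=\sum_{i\sim j}m_im_j|v_i-v_j|^2$. The interactions
inside an equivalence class preserve its momentum and decrease its kinetic energy,
so their contribution to $E'$ is nonpositive. For the other interactions we use
\eqref{Klip}, together with $|x_i-x_j|(t)\leq t\sup_{[0,t]}|v_i-v_j|$ for $i\sim j$.
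We get $E'(t)\leq C\psi(t)\sup_{[0,t]}E$ for small $t$. Since $E(0)=0$, assumption
{\bf (A2)} implies that $E$ vanishes near $t=0$.

We may therefore merge each class into a single particle. For the merged system,
\eqref{Klip} shows that the Picard map, acting on the velocities in the ball of
radius $\eta$ of $C([0,\tau])$, has Lipschitz constant at most $C\Psi(\tau)$. It also
moves the velocities by at most $C\Psi(\tau)$ from their initial values. This gives
local existence and local forward uniqueness from any configuration, hence a unique
maximal solution on some $[0,T)$.

The terms $k=j$ in \eqref{three} show that every $K(x_i-x_j,v_i-v_j)$ is integrable
on $[0,T)$. If $T$ were finite, the solution would extend to $t=T$ and then beyond.
Thus $T=\infty$. \qed

\medskip\noindent
{\bf Mean-field limit.}
We prove Theorem~\ref{th:exist}. Finitely supported measures are dense in
$\calP_2(\RR^{2d})$, so by Proposition~\ref{prop:ODE} there exist particle solutions
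$f^n$ with $d_W(f^n(0),f^{ini})\to0$. For any such sequence,
$\calG(f^n(0))\to\calG(f^{ini})$. The kinetic energy of $f^n$ is nonincreasing, and
so the second moments of $f^n(t)$ are bounded on each $[0,T]$, uniformly in $n$.

By Lemma~\ref{lem:virial}, $f^n$ satisfies \eqref{main1} with $\calG(f^n(0))$ on the
right. Estimate \eqref{main2} is always a consequence of \eqref{main1}. Indeed, for
$\lambda>0$ the set $\{s\in[0,\eps):\psi(s)>\lambda\}$ is an interval
$[0,r(\lambda))$, possibly empty, and
\[
\psi(s)\mathbf 1_{\{s<\eps\}}=\int_0^\infty\mathbf 1_{\{s<r(\lambda)\}}\,d\lambda,
\qquad\int_0^\infty r(\lambda)\,d\lambda=\Psi(\eps).
\]

Fix $T>0$ and $\phi\in C_c^2(\RR^{2d})$. Let $H$ be the integrand of the last term of
\eqref{weak}, and let $H_\eps$ be the same function with $\psi$ replaced by
$\min\{\psi,\psi(\eps)\}$. Then $H_\eps$ is continuous,
$|H_\eps|\leq C\psi(\eps)|v-w|$, and by {\bf (A1)}
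\[
|H-H_\eps|\leq C\,\mathbf 1_{\{|x-y|<\eps\}}
\big(\psi(|x-y|)|v-w|^2+\eps\psi(\eps)|v-w|\big).
\]
Since $\eps\psi(\eps)\leq\Psi(\eps)$, we deduce from \eqref{main2} that
\begin{equation}\label{tail}
\int_0^T\!\!\iint|H-H_\eps|\,df^n\,df^n\,dt\leq C\Psi(\eps),
\end{equation}
with $C$ independent of $n$ and $\eps$. In particular, for $s,t\in[0,T]$ and all
$\eps>0$,
\[
\Big|\int\phi\,df^n(t)-\int\phi\,df^n(s)\Big|
\leq C\big(1+\psi(\eps)\big)|t-s|+C\Psi(\eps).
\]
The functions $t\mapsto\int\phi\,df^n(t)$ are thus equicontinuous. The measures
$f^n(t)$ are tight by the moment bound. By the Ascoli theorem and a diagonal
argument, a subsequence converges narrowly, locally uniformly in time, to a narrowly
continuous curve $f$ with $f(0)=f^{ini}$ and the same moment bounds.

The function $|v-w|^2\mathbf 1_{\{|x-y|<\eps\}}$ is nonnegative and lower
semicontinuous, so $f$ satisfies \eqref{main1} by Fatou's lemma. Hence it satisfies
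\eqref{main2}, \eqref{finite} and \eqref{tail}. For fixed $\eps$, the integral of
$H_\eps$ passes to the limit, because $H_\eps$ is continuous with linear growth and
the second moments are bounded. The linear terms of \eqref{weak} pass to the limit
as well. Therefore $f$ satisfies \eqref{weak} up to an error $C\Psi(\eps)$, and we
let $\eps\to0$. \qed

\subsection{Necessity of the integrability condition}

We prove Proposition~\ref{prop:sharp}. Suppose that $f$ is a solution. In
\eqref{weak} take the test function $\zeta(x)\chi(v/R)$, where
$\zeta,\chi\in C_c^2(\RR^d)$ and $\chi=1$ near the origin. By \eqref{finite} the last
term is $O(1/R)$, so that
\[
\int\zeta\,df(t)-\zeta(0)=\int_0^t\!\!\int v\cdot\nabla\zeta\,df\,ds.
\]
Approximating $|x|$ by nonnegative functions $\zeta$ with uniformly bounded
gradients, we obtain $\int|x|\,df(t)\leq Ct$ for $t\leq1$.

Since $\nu$ is not a Dirac mass, there is $\eta>0$ such that the open set
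$\{|v-w|>\eta\}$ has measure larger than $2\eta$ for $f(0)\otimes f(0)$. The same
holds for $f(t)\otimes f(t)$ when $t$ is small. By Markov's inequality, the set
$\{|x-y|>2Ct/\eta\}$ has measure at most $\eta$. Hence, for small $t$,
\[
\iint\psi(|x-y|)|v-w|^2\,df\,df\geq\eta^3\,\psi(2Ct/\eta),
\]
which contradicts \eqref{finite}. \qed

\section{Non-uniqueness}\label{sec:nonuniq}

In this section $\psi(s)=s^{-\alpha}$ with $0<\alpha<1$. A planar solution of
\eqref{ODE} is a solution in any higher dimension, so we take $d=2$. The constants
$c$, $C$, and those implied by $O(\cdot)$, depend only on $\alpha$.

\subsection{A chain of crossings}

For $n\geq1$, let $e_n=(1,0)$ if $n$ is odd and $e_n=(0,1)$ if $n$ is even. We set
\[
m_n=\mu\,32^{-n},\qquad t_n=2^{-n},\qquad u_n=2^{-n}e_n,\qquad
s_n=\tfrac34\,2^{-n},\qquad I_n=[s_n,s_{n-1}],
\]
where $s_0=3/4$ and $\mu>0$ is a small parameter. The total mass will be normalized
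at the end. We consider $N+1$ particles on the time interval $[0,1]$, with
$x_1(0)=0$ and $|v_1|\leq1$, and we write $z_n=x_n-x_{n+1}$. The motion we have in
mind is $z_n(t)=(t-t_n)u_n$: particle $n$ meets particle $n+1$ at time $t_n$, and
then meets particle $n-1$ at time $t_{n-1}$, with an orthogonal relative velocity.
We call a family of $C^1$ curves a \emph{chain} if, for $1\leq n\leq N$ and
$t\in[0,1]$,
\begin{equation}\label{chain}
|z_n'(t)-u_n|\leq\theta\,2^{-n},\qquad|z_n(0)+t_nu_n|\leq\theta\,4^{-n}.
\end{equation}
Here $\theta=\theta(\alpha)>0$ is fixed, no larger than the constant $\theta_0$ of
Lemma~\ref{lem:A2}, and small enough for the next lemma to hold. Positions and
velocities in a chain are bounded independently of $N$.

\begin{lemma}\label{lem:geom}
In a chain, for $i<j$, we have $(v_i-v_j)\cdot e_i\geq2^{-i-1}$ and
\begin{equation}\label{Lp}
\int_0^1|K(x_i-x_j,v_i-v_j)|^p\,dt\leq C_{\alpha,p},\qquad1\leq p<1/\alpha.
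\end{equation}
Moreover, unless $j=i+1$ and $t\in I_i$,
\begin{equation}\label{sep}
|x_i(t)-x_j(t)|\geq c\,4^{-i}.
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{chain} over $i\leq n<j$ gives $|v_i-v_j|\leq C2^{-i}$ and
$(v_i-v_j)\cdot e_i\geq(1-2\theta)2^{-i}$. Taking $\sigma=(x_i-x_j)\cdot e_i$ as the
variable of integration, we bound the integral in \eqref{Lp} by a constant times
$\int_{-C}^C|\sigma|^{-\alpha p}d\sigma$.

Next, $x_i-x_j$ differs from $\sum_{n=i}^{j-1}(t-t_n)u_n$ by at most
$2\theta\,2^{-i}(t+t_i)$. It thus suffices to bound the norm of this sum from below by
$c\,2^{-i}(t+t_i)$. If $j=i+1$ and $t\notin I_i$, this follows from
$|t-t_i|\geq(t+t_i)/7$. If $j\geq i+2$, the components of the sum along $e_i$ and
$e_{i+1}$ are $S(t-\tau)$ and $S'(t-\tau')$, where $\tau$ and $\tau'$ are weighted
averages of the $t_n$, and
\[
2^{-i}\leq S\leq\tfrac43\,2^{-i},\qquad S'\geq2^{-i-1},\qquad
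0\leq\tau'\leq\tfrac12t_i,\qquad\tfrac34t_i\leq\tau\leq t_i.
\]
Hence $\max\{|t-\tau|,|t-\tau'|\}\geq c(t+t_i)$, and the bound follows.
\end{proof}

We shall combine \eqref{sep} with the following facts. For bounded $v,w$ and
$|x|,|y|\geq c\,4^{-k}$,
\begin{equation}\label{far}
|K(x,v)-K(y,w)|\leq C\,16^k\big(|x-y|+|v-w|\big),
\qquad\text{and}\qquad\sum_{k\geq1}m_k16^k=\mu.
\end{equation}

\begin{lemma}\label{lem:two}
If $\mu$ is small enough, the following holds for all $N\geq1$ and
$0<b\leq\theta4^{-N}/2$. There is a chain $(x_n)$ which solves \eqref{ODE} and
satisfies $z_n(t_n)=0$ for $1\leq n\leq N$. There is also a chain
$(\widetilde x_n)$ which solves \eqref{ODE} with the same initial data, except that
$\widetilde x_{N+1}(0)=x_{N+1}(0)-b\,e_{N+1}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closed convex set of continuous velocities
$(v_1,\dots,v_{N+1})$ on $[0,1]$ such that
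\[
v_1(0)=0,\quad|v_1|\leq1,\quad(v_n-v_{n+1})(0)=u_n,\quad
|v_n-v_{n+1}-u_n|\leq\theta\,2^{-n-1}.
\]
We associate positions to such velocities by requiring $x_1(0)=0$ and $z_n(t_n)=0$.
This defines a chain, with $|z_n(0)+t_nu_n|\leq\theta4^{-n}/2$. Let $F_n$ be the
right hand side of the equation for $v_n'$ in \eqref{ODE}, and consider the map which
sends $(v_n)$ to $(v_n(0)+\int_0^tF_n)$.

By \eqref{Lp}, $\int_0^1|F_1|\leq C\mu$. To estimate $F_n-F_{n+1}$, we use \eqref{Lp}
for the forces exerted by the particles $k\geq n-1$, and \eqref{sep}--\eqref{far} for
those exerted by the particles $k\leq n-2$. We find
\[
\int_0^1|F_n-F_{n+1}|\,dt\leq C\sum_{k\geq n-1}m_k
+C\sum_{k\leq n-2}m_k16^k\sup_{[0,1]}\big(|z_n|+|z_n'|\big)\leq C\mu\,2^{-n}.
\]
So the map preserves $\mathcal C$ when $\mu$ is small. Its range is equicontinuous by
\eqref{Lp} with some $p>1$. It is continuous by \eqref{Lp} and Vitali's theorem,
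since two particles of a chain meet at most once. Schauder's theorem gives $(x_n)$.

The modified initial positions still satisfy \eqref{chain}. The same argument, with
the positions now computed from these initial values, gives $(\widetilde x_n)$.
\end{proof}

\subsection{Amplification at a crossing}

We compare the two solutions of Lemma~\ref{lem:two}. Let
$\Delta v_k=\widetilde v_k-v_k$, and
\[
V(t)=\max_k|\Delta v_k(t)|,\qquad Y(t)=b+\int_0^tV(s)\,ds,\qquad
Y_n=Y(t_n),\qquad\xi_n=\tz_n(t_n).
\]
Thus $|\widetilde x_k-x_k|\leq Y$ for all $k$, and $\xi_n$ is the offset of the
second solution at the $n$-th crossing of the first one. The effect of this crossing
is measured by
\[
P_n(t)=\int_{I_n\cap[0,t]}\big(K(\tz_n,\tz_n')-K(z_n,z_n')\big)\,ds,
\qquad1\leq n\leq N.
\]
All the other interactions are covered by \eqref{sep}--\eqref{far}. Consequently,
\begin{equation}\label{decomp}
\Delta v_k(t)=-m_{k+1}P_k(t)+m_{k-1}P_{k-1}(t)+R_k(t),\qquad
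|R_k(t)|\leq C\mu\,Y(t),
\end{equation}
where the terms containing $P_0$ or $P_{N+1}$ are absent.

The next lemma says that the perturbation acts linearly on the positions up to a
crossing, and that it produces a much larger change of velocity afterwards. The
constants $c_\alpha$ and $\Lambda$ are those of Lemma~\ref{lem:A2}.

\begin{lemma}\label{lem:cross}
For $1\leq n\leq N$ we have
\begin{equation}\label{before}
\int_{s_n}^{t_n}|P_n(t)|\,dt\leq C\,2^nY_n.
\end{equation}
Assume in addition that $\xi_n\neq0$ and $|\xi_n\cdot e_n|\leq|\xi_n|/2$. Then there
are a function $Q_n$ on $I_n$ and a number $\kappa_n\in[c_\alpha/2,c_\alpha]$ such
that, on $I_n$,
\begin{gather}
|P_n-Q_n|\leq C\,2^n\sup_{I_n}V,\qquad|Q_n|\leq C|\xi_n|^{1-\alpha},\label{after1}\\
\big|Q_n(t)+\kappa_n|\xi_n|^{1-\alpha}e_n\big|\leq\frac{c_\alpha}{20}|\xi_n|^{1-\alpha}
\qquad\text{if }t-t_n\geq4\Lambda2^n|\xi_n|.\label{after2}
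\end{gather}
\end{lemma}

\begin{proof}
We omit the index $n$ in $z$, $\tz$ and $\xi$. Since $z(t_n)=0$, \eqref{chain} gives
$|t-t_n|\leq2^{n+1}|z(t)|$. The left hand side of \eqref{before} is at most
\[
\int_{s_n}^{t_n}(t_n-t)\,|K(\tz,\tz')-K(z,z')|\,dt,
\]
and $|\tz-z|\leq2Y_n$ on this interval. Where $|z|<4Y_n$, we have
$t_n-t\leq C2^nY_n$, and \eqref{Lp} bounds the contribution by $C2^nY_n$. Where
$|z|\geq4Y_n$, the integrand is at most
\[
C\,2^n|z|\,\big(2^{-n}Y_n|z|^{-1-\alpha}+|z|^{-\alpha}V\big)
\leq CY_n|z|^{-\alpha}+C\,2^nV.
\]
The integral of the latter is at most $C2^nY_n$. This proves \eqref{before}.

For the second part, let
\[
Q_n(t)=\int_{s_n}^t\big(|z+\xi|^{-\alpha}-|z|^{-\alpha}\big)z'\,ds.
\]
The curves $\tz$ and $z+\xi$ both pass through $\xi$ at time $t_n$, with velocities
within $\theta2^{-n}$ of $u_n$. By the assumption on the direction of $\xi$, both
have norm at least $c(|\xi|+2^{-n}|t-t_n|)$. On $I_n$ their velocities differ by at
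most $2\sup_{I_n}V$, and so their distance is at most $2|t-t_n|\sup_{I_n}V$. Hence
\[
|K(\tz,\tz')-K(z+\xi,z')|\leq C\big(2^{-n}|t-t_n|\big)^{-\alpha}\sup_{I_n}V,
\]
which gives the first bound in \eqref{after1}.

Finally, let $\sigma(t)=z(t)\cdot e_n/|\xi|$, which is increasing, and write
$z=|\xi|\gamma(\sigma)$ and $\omega=\xi/|\xi|$. Then
\[
Q_n(t)=|\xi|^{1-\alpha}\int_{\sigma(s_n)}^{\sigma(t)}
\big(|\gamma+\omega|^{-\alpha}-|\gamma|^{-\alpha}\big)\gamma'\,d\sigma,
\]
and $\gamma$ satisfies the assumptions of Lemma~\ref{lem:A2} with $e=e_n$. If
$t\in I_n$ and $t-t_n\geq4\Lambda2^n|\xi|$, then $\sigma(t)\geq\Lambda$. In that case
we also have $\sigma(s_n)\leq-\Lambda$, because $t_n-s_n\geq(t-t_n)/2$. The remaining
bounds follow from Lemma~\ref{lem:A2}.
\end{proof}

We now propagate from one crossing to the next the property
\[
({\rm H}_n)\qquad\xi_n\neq0,\qquad|\xi_n\cdot e_n|\leq\tfrac12|\xi_n|,\qquad
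Y_n+t_nV(s_n)\leq A\,|\xi_n|.
\]

\begin{proposition}\label{prop:step}
There exist $\mu,A,\eps_0>0$, depending only on $\alpha$, such that:
\begin{itemize}
\item[(i)] $({\rm H}_N)$ holds, and $b/2\leq|\xi_N|\leq2b$.
\item[(ii)] If $2\leq n\leq N$, if $({\rm H}_n)$ holds and if
$|\xi_n|^\alpha\leq\eps_0\,64^{-n}$, then $({\rm H}_{n-1})$ holds and
\begin{equation}\label{rec}
\frac{c_\alpha}{4}\leq\frac{|\xi_{n-1}|}{t_n\,m_{n+1}\,|\xi_n|^{1-\alpha}}\leq2c_\alpha.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We repeatedly use $2^nm_{n-1}\leq C\mu$, and we take $\mu$ small in terms of the
constants $C$. These do not depend on $A$ or $\eps_0$.

$(i)$ On $[0,t_N]$ all the $P_k$ with $k<N$ vanish. By \eqref{decomp} and
\eqref{before}, $\int_0^{t_N}V\leq C\mu Y_N$ and $V(s_N)\leq C\mu Y_N$. Hence
$Y_N\leq2b$ and $|\xi_N-b\,e_{N+1}|\leq C\mu b$. Since $e_{N+1}\cdot e_N=0$, the claim
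follows for any $A\geq6$.

$(ii)$ Let $a=m_{n+1}|\xi_n|^{1-\alpha}$, so that
$|\xi_n|/(t_na)\leq32\eps_0/\mu$. Given $\mu$ and $A$, we can choose $\eps_0\leq1$ so
small that the assumptions imply
\begin{equation}\label{small}
Y_n\leq\mu\,t_na,\qquad V(s_n)\leq\mu\,a,\qquad4\Lambda2^n|\xi_n|\leq\mu\,t_n.
\end{equation}

Consider first the interval $I_n$, on which only $P_n$ varies. Let
$\overline V=\sup_{I_n}V$; then $Y\leq a+\overline V$ on $I_n$. From \eqref{decomp}
and \eqref{after1},
\[
\overline V\leq\mu a+Cm_n\big(|\xi_n|^{1-\alpha}+2^n\overline V\big)
+C\mu\big(a+\overline V\big).
\]
Since $m_n=32\,m_{n+1}$, this gives $\overline V\leq Ca$. The functions $P_k$ with
$k<n$ vanish on $I_n$, so \eqref{decomp} and \eqref{after1} now yield
\begin{equation}\label{kick}
\Delta v_{n-1}-\Delta v_n=m_{n+1}Q_n+O(\mu a)\qquad\text{on }I_n.
\end{equation}

Consider next $[s_{n-1},t_{n-1}]$, on which only $P_{n-1}$ varies. By \eqref{decomp}
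and \eqref{before},
\begin{equation}\label{coast}
\int_{s_{n-1}}^{t_{n-1}}\max_k|\Delta v_k(t)-\Delta v_k(s_{n-1})|\,dt
\leq C\mu\,Y_{n-1}.
\end{equation}
As $t_{n-1}-t_n=t_n$, we obtain $Y_{n-1}\leq Y_n+t_n\overline V+C\mu Y_{n-1}$, and
therefore
\begin{equation}\label{Ynext}
Y_{n-1}+t_{n-1}V(s_{n-1})\leq C\,t_na.
\end{equation}

We can now compute the next offset. Since $z_{n-1}(t_{n-1})=0$,
\begin{align*}
\xi_{n-1}&=(\tz_{n-1}-z_{n-1})(t_n)+\int_{t_n}^{t_{n-1}}(\Delta v_{n-1}-\Delta v_n)\,dt\\
&=m_{n+1}\int_{t_n}^{t_{n-1}}Q_n\big(\min\{t,s_{n-1}\}\big)\,dt+O(\mu\,t_na),
\end{align*}
where we used \eqref{small}--\eqref{Ynext}. By \eqref{small}, estimate \eqref{after2}
applies to the integrand outside an interval of length at most $\mu t_n$. On that
interval we use \eqref{after1}. Hence
\[
|\xi_{n-1}+\kappa_nt_na\,e_n|\leq\Big(\frac{c_\alpha}{20}+C\mu\Big)t_na
\leq\frac{c_\alpha}{10}\,t_na.
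\]
This implies \eqref{rec}. Since $e_n\cdot e_{n-1}=0$, it also implies
$|\xi_{n-1}\cdot e_{n-1}|\leq|\xi_{n-1}|/2$. The last inequality of
$({\rm H}_{n-1})$ follows from \eqref{Ynext} and \eqref{rec}, with
$A=\max\{6,4C/c_\alpha\}$ and $C$ the constant of \eqref{Ynext}. The parameters are
thus chosen in the order $\mu$, $A$, $\eps_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:nonuniq}}

{\bf Choice of the perturbation.}
Let $q=1-\alpha\in(0,1)$ and $b=\exp(-Lq^{-N})$, where $L$ is large and independent of
$N$. In particular $b\leq\theta4^{-N}/2$ for all $N$. Set $\ell_n=-\log|\xi_n|$. By
Proposition~\ref{prop:step}(i), $|\ell_N-Lq^{-N}|\leq1$. Whenever \eqref{rec} holds,
it gives $|\ell_{n-1}-q\ell_n|\leq Bn$ with $B=B(\alpha)$. Thus, if
Proposition~\ref{prop:step}(ii) has been applied at the indices $N,\dots,n+1$, then
\begin{equation}\label{logs}
|\ell_n-Lq^{-n}|\leq1+B\sum_{j\geq0}(n+1+j)\,q^j\leq B'n,
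\end{equation}
with $B'=B'(\alpha)$. Since $q^{-n}$ grows exponentially, we may fix $L$ such that
\[
\alpha\,(Lq^{-n}-B'n)\geq n\log64-\log\eps_0\qquad\text{for all }n\geq1.
\]
Then \eqref{logs} implies $|\xi_n|^\alpha\leq\eps_064^{-n}$, and the induction
continues down to $n=1$. For all $N$ and all $n\leq N$, we have obtained
\begin{equation}\label{gap}
z_n(t_n)=0,\qquad|\tz_n(t_n)|\geq\exp(-Lq^{-n}-B'n).
\end{equation}
The lower bound does not depend on $N$.

\medskip\noindent
{\bf The infinite chain.}
By \eqref{Lp}, the velocities of both solutions are bounded in $W^{1,p}(0,1)$ for
$1<p<1/\alpha$, uniformly in $n$ and $N$. Along a subsequence $N\to\infty$, each
$x_n$ and each $\widetilde x_n$ therefore converges in $C^1([0,1])$. We keep the same
notation for the limits. They satisfy \eqref{chain} and \eqref{gap} for all $n$, and
hence also Lemma~\ref{lem:geom}. By Vitali's theorem each interaction converges in
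$L^1(0,1)$. By \eqref{Lp} and $\sum m_k<\infty$, the tails of the sums in \eqref{ODE}
are uniformly small. So both limits solve \eqref{ODE} with countably many particles.
Their initial data coincide, since at step $N$ only particle $N+1$ was displaced.

If $(x_n(t))$ solves \eqref{ODE} with masses $m_n$, then $(x_n(t/M))$ solves it with
masses $m_n/M$. We take $M=\sum_nm_n$ and define, for $0\leq t\leq T:=3M/4$,
\[
f(t)=\sum_{n\geq1}\frac{m_n}{M}\,\delta_{\left(x_n(t/M),\,M^{-1}v_n(t/M)\right)},
\]
and $\widetilde f(t)$ in the same way. Property (ii) follows from \eqref{Lp}. The
chain rule and Fubini's theorem then give \eqref{finite} and \eqref{weak} on $[0,T]$.
We continue both solutions beyond $T$ by Theorem~\ref{th:exist}.

In each solution the velocities are pairwise distinct, by Lemma~\ref{lem:geom}, and so
are the masses. The measure at a given time therefore determines the position of each
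particle. By \eqref{gap}, $f(Mt_n)\neq\widetilde f(Mt_n)$ for all $n\geq1$, which is
(i).

Finally, we normalize the finite chains in the same way, with
$M_N=\sum_{n\leq N+1}m_n$ in place of $M$. Since $M_N\to M$ and the supports are
uniformly bounded, we obtain particle solutions which converge for $d_W$ to $f$ and to
$\widetilde f$, uniformly on $[0,T]$. The masses $m_n/M_N$ are rational. Replacing each
particle by a suitable number of identical copies, we get solutions of \eqref{ODE}
with equal masses. This proves (iii). \qed

\appendix
\section{Technical Lemmas}

\begin{lemma}\label{lem:A1}
Let $W_\eps(x)=(|x|^2+\eps^2)^{1/2}$. For all $x,y\in\RR^d$, not both zero in the
second inequality,
\[
D^2W_\eps(x)\geq\frac{\mathbf 1_{\{|x|<\eps\}}}{2^{3/2}\,\eps}\,\mathrm{Id},\qquad
|\nabla W_\eps(x)-\nabla W_\eps(y)|\leq\frac{2|x-y|}{\max\{|x|,|y|\}}.
\]
\end{lemma}

\begin{proof}
The smallest eigenvalue of $D^2W_\eps(x)$ is $\eps^2W_\eps(x)^{-3}$, which gives the
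first inequality. For the second one, assume $|x|\geq|y|$. Since $W_\eps$ is
$1$-Lipschitz,
\[
\Big|\frac{x}{W_\eps(x)}-\frac{y}{W_\eps(y)}\Big|
\leq\frac{|x-y|}{W_\eps(x)}
+\frac{|y|}{W_\eps(y)}\,\frac{W_\eps(x)-W_\eps(y)}{W_\eps(x)}
\leq\frac{2|x-y|}{|x|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:A2}
Let $0<\alpha<1$ and
$c_\alpha=\int_\RR\big(|\sigma|^{-\alpha}-(1+\sigma^2)^{-\alpha/2}\big)d\sigma
\in(0,\infty)$.
There are $\theta_0\in(0,1/10)$ and $\Lambda,C>0$, depending only on $\alpha$, with
the following property. Let $e,\omega\in\RR^2$ be unit vectors with
$|\omega\cdot e|\leq1/2$. Let $\gamma$ be a $C^1$ curve on an interval $J\ni0$, with
$\gamma(0)=0$, $\gamma'\cdot e=1$ and $|\gamma'-e|\leq2\theta_0$. Set
\[
g=\big(|\gamma+\omega|^{-\alpha}-|\gamma|^{-\alpha}\big)\gamma',\qquad
\kappa=c_\alpha\big(1-(\omega\cdot e)^2\big)^{(1-\alpha)/2}\in[c_\alpha/2,c_\alpha].
\]
Then $\int_J|g|\leq C$, and for every interval $J'$ with
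$[-\Lambda,\Lambda]\subset J'\subset J$,
\[
\Big|\int_{J'}g\,d\sigma+\kappa\,e\Big|\leq\frac{c_\alpha}{20}.
\]
\end{lemma}

\begin{proof}
We have $|\gamma(\sigma)|\geq|\sigma|$, $|\gamma(\sigma)-\sigma e|\leq2\theta_0|\sigma|$
and $|\sigma e+\omega|\geq(1+|\sigma|)/2$. Hence
$|\gamma+\omega|\geq(1+|\sigma|)/4$. Using the mean value theorem for
$|\sigma|\geq1$, we get
\begin{equation}\label{dom}
|g(\sigma)|\leq C|\sigma|^{-\alpha}(1+|\sigma|)^{-1},
\end{equation}
uniformly in $\theta_0<1/10$. This proves the first claim.

Let $g_0$ be the function $g$ associated with the straight line
$\gamma(\sigma)=\sigma e$. Write $\omega_1=\omega\cdot e$ and
$\omega_2=(1-\omega_1^2)^{1/2}$. Since
$\int_\RR(|\sigma+\omega_1|^{-\alpha}-|\sigma|^{-\alpha})\,d\sigma=0$, a translation
and a dilation give
\[
\int_\RR g_0\,d\sigma
=e\int_\RR\big((\sigma^2+\omega_2^2)^{-\alpha/2}-|\sigma|^{-\alpha}\big)d\sigma
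=-c_\alpha\,\omega_2^{1-\alpha}\,e=-\kappa\,e.
\]
By \eqref{dom}, we can choose $\Lambda>1$ such that the integrals of $|g|$ and of
$|g_0|$ outside $\{1/\Lambda\leq|\sigma|\leq\Lambda\}$ are each at most $c_\alpha/60$.
On this set $|g-g_0|\leq C_\Lambda\theta_0$, and it remains to take $\theta_0$ small
enough.
\end{proof}

\end{document}
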